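\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the satellite theorem for P-fibered braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geometric braid is P-fibered if it is traced out by the roots of a loop of monic polynomials whose argument is a fibration over the circle. Bode proved that a satellite of a P-fibered braid is again P-fibered if its patterns are high powers of P-fibered braids with a common number of strands. We deduce this theorem from two identities for the logarithmic derivative and one passage to the limit. The critical points of the polynomials do not have to be simple, and they are neither counted nor parametrised. The argument gives an explicit bound for the exponents.
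\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{geometric braid} $X$ on $N\geq1$ strands is given by smooth functions $x_1,\ldots,x_N:\mathbb{R}\to\mathbb{C}$ that take distinct values at every $t$ and are permuted by the shift $t\mapsto t+2\pi$. With $S^1=\mathbb{R}/2\pi\mathbb{Z}$, we identify $X$ with the zero set of
\begin{equation}
g_X:\mathbb{C}\times S^1\to\mathbb{C},\qquad g_X(u,t)=\prod_{k=1}^N\bigl(u-x_k(t)\bigr).
\end{equation}
For a non-zero integer $r$, the power $X^r$ has the strands $x_k(rt)$.

\begin{definition}[\cite{bode:sat}]
The geometric braid $X$ is \textbf{P-fibered} if $\arg g_X:(\mathbb{C}\times S^1)\setminus X\to S^1$ is a smooth locally trivial fibration. A braid type is P-fibered if it has such a representative.
\end{definition}

As in \cite{bode:sat}, a P-fibered braid is always taken with such a parametrisation. Its closure is a fibered link \cite[Section 1]{bode:sat}, and the closure of its square is the link of an isolated singularity of a real polynomial map \cite{bode:real}. Closures of P-fibered braids are exactly the bindings of braided open books in $S^3$ \cite{bode:braided}. It is conjectured that all fibered links arise in this way; see \cite{bh,park} for recent work.

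We recall the satellite operation of \cite{bode:sat}. Let $B$ be a geometric braid whose closure has components $C_1,\ldots,C_m$. Label the $n_i$ strands of $C_i$ as $z_{i,1},\ldots,z_{i,n_i}$, so that $z_{i,j}(t+2\pi)=z_{i,j+1}(t)$ with $j$ read modulo $n_i$. For each $i$, let $B_i$ be a geometric braid with strands $b_{i,1},\ldots,b_{i,s}$, and let $r_i$ be a non-zero integer. The \emph{satellite braid} $\mathcal{B}(B;B_1^{r_1},\ldots,B_m^{r_m})$ has the strands
\begin{equation}\label{eq:sat}
z_{i,j}(t)+\varepsilon\, b_{i,k}\bigl(\tau_{i,j}(t)\bigr),\qquad\text{where}\quad \tau_{i,j}(t)=\frac{r_i}{n_i}\bigl(t+2\pi(j-1)\bigr),
\end{equation}
for $1\leq i\leq m$, $1\leq j\leq n_i$ and $1\leq k\leq s$. For all small $\varepsilon>0$ these functions form a geometric braid, in which a thin copy of $B_i^{r_i}$ runs along $C_i$.

Our aim is a short proof of the following theorem.

\begin{theorem}[Bode {\cite[Theorem 1.2]{bode:sat}}]\label{thm:main}
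Suppose that $B$ is P-fibered, that its closure has $m$ components, and that $B_1,\ldots,B_m$ are P-fibered braids on $s$ strands each. Then there exist $q_1,\ldots,q_m\in\mathbb{N}$ with the following property. Whenever the integers $r_i$ satisfy $|r_i|\geq q_i$ for all $i$, the geometric braid $\mathcal{B}(B;B_1^{r_1},\ldots,B_m^{r_m})$ is P-fibered for all sufficiently small $\varepsilon>0$.
\end{theorem}

Hirasawa, Murasugi and Silver \cite{hms} characterised the satellite knots that are fibered, but Theorem \ref{thm:main} requires a fibration of a special form. The only earlier proof that we know is the one in \cite[Section 3.1]{bode:sat}, which follows every critical point of the satellite polynomial. The given braids are first perturbed so that their polynomials have simple critical points. The critical points for the satellite are then counted and sorted by their limits as $\varepsilon\to0$. The main step studies a degenerating family of rational maps on the Riemann sphere, in order to write those near a strand as $z_{i,j}(t)+\varepsilon\varphi(t,\varepsilon)$ with $\varphi$ smooth up to $\varepsilon=0$. Finally, the critical values are differentiated along these curves.

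None of these steps is needed here. We express the failure of P-fiberedness by two equations at a single point. They involve only the positions and velocities of the strands, so the way in which that point depends on $t$ or $\varepsilon$ is irrelevant. We also observe that a P-fibered braid admits no approximate solutions of these equations (Lemma \ref{lem:crit}(c)). As a result, we never have to match a critical point for the satellite with one for a pattern.

Three ideas are taken from \cite{bode:sat}: treating points near $B$ and away from $B$ separately, magnifying a neighbourhood of a strand by $1/\varepsilon$, and letting a term proportional to $r_i$ outweigh a term that depends only on $B$. High powers are used in a similar way for nested braids in \cite[Section 6]{bode:inner}. Arguing by contradiction along a rescaled sequence is a standard device in analysis.

Section \ref{sec:crit} sets up the two equations. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, followed by two examples concerning the size of the exponents.

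\section{Background: A criterion for P-fiberedness}\label{sec:crit}

For a geometric braid $X$ and a point $(u,t)\notin X$ put
\begin{equation}
S_X(u,t)=\sum_{k=1}^N\frac{1}{u-x_k(t)},\qquad T_X(u,t)=\im\sum_{k=1}^N\frac{x_k'(t)}{u-x_k(t)},
\end{equation}
and let
\begin{equation}
\delta(X)=\inf_{(u,t)\notin X}\Bigl((1+|u|)\,|S_X(u,t)|+|T_X(u,t)|\Bigr).
\end{equation}
The equivalence of (a) and (b) below is the usual criterion. It is stated without proof in \cite[Section 3.1]{bode:sat}, and we include the argument for completeness.

\begin{lemma}\label{lem:crit}
The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is P-fibered;
\item[(b)] $S_X$ and $T_X$ have no common zero;
\item[(c)] $\delta(X)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $d\arg g_X=\im(dg_X/g_X)=\im(S_X\,du)-T_X\,dt$. Thus (b) says that $\arg g_X$ is a submersion, and (a) implies (b). For the converse, compactify the complement of $X$ by adding the tori $\rho=0$ in the polar coordinates $u=x_k(t)+\rho\rme^{\rmi\chi}$ near the strands and $u=\rho^{-1}\rme^{\rmi\chi}$ near infinity. The map $\arg g_X$ extends smoothly to these tori, where its $\chi$-derivative is $1$ and $N$, respectively. Now (a) follows from Ehresmann's theorem: a submersion from a compact manifold to $S^1$ that restricts to a submersion on the boundary is a locally trivial fibration, and so is its restriction to the interior.

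Clearly (c) implies (b). Conversely, $(1+|u|)|S_X|$ tends to $\infty$ as $(u,t)$ approaches $X$, because exactly one summand of $S_X$ blows up. It tends to $N$ as $|u|\to\infty$, uniformly in $t$. So the continuous function in the definition of $\delta(X)$ exceeds $\frac12$ outside a compact subset of the complement of $X$. If (b) holds, it has a positive minimum on that subset.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The proof}\label{sec:theproof}

We use Greek letters $\alpha,\beta$ for the labels $(i,j)$ of the strands of $B$, and set
\begin{equation}
\theta_\alpha(t)=\im\sum_{\beta\neq\alpha}\frac{z_\alpha'(t)-z_\beta'(t)}{z_\alpha(t)-z_\beta(t)},\qquad M=\max_\alpha\max_{t\in[0,2\pi]}|\theta_\alpha(t)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:crit} each $\delta(B_i)$ is positive. Choose integers
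\begin{equation}\label{eq:bound}
q_i>\frac{s\,n_i\,M}{\delta(B_i)},
\end{equation}
and fix $r_1,\ldots,r_m$ with $|r_i|\geq q_i$. Suppose that the satellite fails to be P-fibered along a sequence $\varepsilon\to0$. For each of these $\varepsilon$, Lemma \ref{lem:crit} gives a point $(u,t)$ off the satellite, with $t\in[0,2\pi]$, such that
\begin{equation}\label{eq:zero}
\sum_x\frac{1}{u-x(t)}=0,\qquad \im\sum_x\frac{x'(t)}{u-x(t)}=0.
\end{equation}
Here $x$ runs over the strands in Eq.~\eqref{eq:sat}. The first equation forces $|u|\leq\max_x|x(t)|$, since otherwise every $u/(u-x(t))$ would have positive real part. After passing to a subsequence, we therefore have $(u,t)\to(u_0,t_0)$. Each of the $s$ strands $x$ that replace $z_\beta$ satisfies $x(t)\to z_\beta(t_0)$ and $x'(t)\to z_\beta'(t_0)$.

If $(u_0,t_0)\notin B$, the limit of Eq.~\eqref{eq:zero} reads $s\,S_B(u_0,t_0)=0$ and $s\,T_B(u_0,t_0)=0$. This is impossible, as $B$ is P-fibered.

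Hence $u_0=z_\alpha(t_0)$ for some $\alpha=(i,j)$. Write $u=z_\alpha(t)+\varepsilon w$ and $\tau=\tau_{i,j}(t)$. The $s$ strands $x$ that replace $z_\alpha$ satisfy
\[
u-x(t)=\varepsilon\bigl(w-b_{i,k}(\tau)\bigr),\qquad x'(t)-z_\alpha'(t)=\varepsilon\,\frac{r_i}{n_i}\,b_{i,k}'(\tau).
\]
In particular $(w,\tau)\notin B_i$. The first equation in \eqref{eq:zero} allows us to subtract $z_\alpha'(t)$ from every numerator in the second. We do so, and move the terms of all other strands to the right. Writing $\sum^*$ for the sum over those other strands, we obtain
\begin{align}
S_{B_i}(w,\tau)&=-\varepsilon\sum\nolimits^*\frac{1}{u-x(t)},\label{eq:S}\\
\frac{r_i}{n_i}\,T_{B_i}(w,\tau)&=\im\sum\nolimits^*\frac{z_\alpha'(t)-x'(t)}{u-x(t)}.\label{eq:T}
\end{align}
The denominators on the right tend to the non-zero numbers $z_\alpha(t_0)-z_\beta(t_0)$, $\beta\neq\alpha$. Since $\varepsilon(1+|w|)=\varepsilon+|u-z_\alpha(t)|\to0$, Eq.~\eqref{eq:S} gives $(1+|w|)\,|S_{B_i}(w,\tau)|\to0$. The right side of Eq.~\eqref{eq:T} tends to $s\,\theta_\alpha(t_0)$. Therefore
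\[
\delta(B_i)\leq\lim\Bigl((1+|w|)\,|S_{B_i}(w,\tau)|+|T_{B_i}(w,\tau)|\Bigr)=\frac{s\,n_i\,|\theta_\alpha(t_0)|}{|r_i|}\leq\frac{s\,n_i\,M}{q_i},
\]
which contradicts \eqref{eq:bound}.
\end{proof}

\subsection{Some examples}

Neither example is needed for the proof. The first shows that the bound \eqref{eq:bound} can be optimal. The second shows that it can sometimes be lowered by changing the parametrisation.

\medskip
\noindent\textbf{Example 1:} Let $B=\sigma_1^3$ have the strands $\pm\rme^{3\rmi t/2}$ and let $B_1=\sigma_1$ have the strands $\pm\rme^{\rmi t/2}$. For both braids $S$ vanishes only at $u=0$, where $T\neq0$, so both are P-fibered. Here $s=n_1=2$ and $M=\frac32$. A direct calculation gives
\[
S_{B_1}=\frac{2u}{u^2-\rme^{\rmi t}},\qquad T_{B_1}=\tfrac12\re(uS_{B_1})-1.
\]
Hence $\delta(B_1)=1$, with the infimum attained at $u=0$, and \eqref{eq:bound} allows $q_1=7$.

No smaller value works. The closure of $\mathcal{B}(B;B_1^{-6})$ consists of two parallel trefoils with linking number $3-3=0$. They bound disjoint Seifert surfaces, so the Alexander polynomial of this link vanishes and it is not fibered.

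\medskip
\noindent\textbf{Example 2:} Let $B$ be a P-fibered braid on $n$ strands that closes to a knot and has exponent sum zero, and let $B_1$ be any P-fibered braid. We show that $\mathcal{B}(B;B_1^r)$ is conjugate to a P-fibered braid for every $r\neq0$.

The integral of $\theta_{1,1}$ over its period $[0,2\pi n]$ equals the change in the argument of $\prod_{\alpha\neq\beta}(z_\alpha-z_\beta)$ over $[0,2\pi]$. Up to sign this is $2\pi$ times the exponent sum, so it vanishes. The functions
\[
\psi_j(t)=-\int_0^{t+2\pi(j-1)}\theta_{1,1}(y)\,dy
\]
therefore satisfy $\psi_j'=-\theta_{1,j}$ and $\psi_j(t+2\pi)=\psi_{j+1}(t)$, with $j$ read modulo $n$. Replace $\varepsilon$ by $\varepsilon\rme^{\rmi\psi_j(t)}$ in Eq.~\eqref{eq:sat}. The factors $\rme^{\rmi\kappa\psi_j(t)}$, $0\leq\kappa\leq1$, define an isotopy of closed braids, so the conjugacy class does not change.

Now repeat the proof with $u=z_\alpha(t)+\varepsilon\rme^{\rmi\psi_j(t)}w$. There are two changes. The right side of Eq.~\eqref{eq:S} gains a factor of modulus one, and the left side of Eq.~\eqref{eq:T} gains the summand
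\[
\im\sum_{k=1}^s\frac{\rmi\,\psi_j'(t)\,b_{1,k}(\tau)}{w-b_{1,k}(\tau)}=\psi_j'(t)\Bigl(\re\bigl(wS_{B_1}(w,\tau)\bigr)-s\Bigr).
\]
This summand tends to $s\,\theta_\alpha(t_0)$, which is also the limit of the right side of Eq.~\eqref{eq:T}. Hence $T_{B_1}(w,\tau)\to0$, and we reach the contradiction $\delta(B_1)=0$ for every $r\neq0$.

This applies to the figure-eight braid $B=(\sigma_1\sigma_2^{-1})^2$ with $B_1=\sigma_1$. For this pair the range $|r|\geq9$ was found numerically in \cite[Section 3.2]{bode:sat}, using the unrotated parametrisation.

\end{document}
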